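\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[The range of Gaussian Taylor series]{The range of Gaussian Taylor series:
a short proof of coverage via Jensen's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the set of values taken by a random Taylor series in the unit disk. Nishry and Paquette proved that an unbounded series with complex Gaussian coefficients and regularly varying variances maps the disk onto the plane. We give a short proof of their theorem, which uses only that the variances decay at least like some power. The main observation is that adding a block of coefficients acts on the logarithmic integral in Jensen's formula like a Gaussian convolution, uniformly in the value. We also give a short proof of their density theorem for rotationally invariant coefficients.
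\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the range of the random Taylor series
\begin{equation}\label{eq:F}
  F(z)=\sum_{n\ge1}\zeta_n a_n z^n
\end{equation}
in the unit disk $\D$. The numbers $a_n\ge0$ are deterministic and satisfy $\limsup a_n^{1/n}\le1$. The $\zeta_n$ are independent copies of a rotationally invariant complex random variable with $\E|\zeta_n|^2=1$. When they are standard complex Gaussians, with density $\pi^{-1}e^{-|z|^2}$, we call $F$ a Gaussian analytic function (GAF).

If the radius of convergence is $1$ and $\sum a_n^2=\infty$, then $F(\D)=\C$ almost surely. This goes back to Offord \cite{Off72} and Kahane \cite{Kah85} for particular distributions, and it was proved for all symmetric coefficients by Nazarov, Nishry and Sodin \cite{NNS14}. Their arguments show that the logarithmic integral in Jensen's formula tends to infinity.

If $\sum a_n^2<\infty$, that integral stays bounded, although $F$ itself need not be bounded. Nishry and Paquette obtained two results in this regime. The first, \cite[Theorem 1.1]{NP24}, is the following, and we reprove it.

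\begin{theorem}\label{thm:dense}
Suppose that $\sum a_n^2<\infty$ and that $F$ is almost surely unbounded in $\D$. Then $F(\D)$ is almost surely dense in $\C$.
\end{theorem}

Kahane asked whether a GAF must either be continuous on $\overline\D$ or take every complex value; see \cite[Section 1]{NP24} and \cite[Question 1.4]{NNS14}. The main theorem of Nishry and Paquette, \cite[Theorem 1.4]{NP24}, says that an unbounded GAF satisfies $F(\D)=\C$ almost surely if it is \emph{critical-regular}, that is, if
\begin{equation}\label{eq:regular}
  a_n=n^{-1/2}(\log(n+1))^{-\beta}\,\omega(\log(n+1))
\end{equation}
with $\beta\in[\frac12,1]$ and $\omega$ slowly varying. We prove a stronger statement, in which regularity plays no role.

\begin{theorem}\label{thm:coverage}
Let $F$ be a GAF with $a_n=O(n^{-\alpha})$ for some $\alpha>0$. Then either $F$ almost surely extends continuously to $\overline\D$, or $F(\D)=\C$ almost surely. In particular, if $F$ is almost surely unbounded, then $F(\D)=\C$ almost surely.
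\end{theorem}

\begin{remark}
A slowly varying function is $O(x^{1/2})$ at infinity \cite[Proposition 1.3.6]{BGT87}, so \eqref{eq:regular} implies $a_n=O(n^{-1/2})$. Hence Theorem \ref{thm:coverage} contains \cite[Theorem 1.4]{NP24} for every $\beta$ and $\omega$, whether or not $\sum a_n^2$ converges. It also applies to every nonincreasing square-summable sequence, since then $na_n^2\le\sum_k a_k^2$.
\end{remark}

\subsection{Proof strategy}

Let $m$ be normalized Lebesgue measure on the unit circle $\T$. For $f$ analytic near $\overline\D$ with $f(0)=0$, put
\begin{equation}\label{eq:U}
  U_f(w)=\int_\T\log|f-w|\dd m,\qquad w\ne0.
\end{equation}
By Jensen's formula, $U_f(w)\ge\log|w|$, with strict inequality exactly when $w\in f(\D)$. So the logarithmic integral does not have to diverge. Any positive margin over $\log|w|$ is enough.

Add to $f$ an independent Gaussian polynomial $G$ whose variance $\sigma^2$ is shared among many frequencies. The mean of $U_{f+G}$ is the convolution of $U_f$ with a Gaussian of variance $\sigma^2$. A variance computation on the Fourier side shows that $U_{f+G}$ is close to this mean \emph{for all $w$ at once}. The convolution spreads a margin from a disk of radius $R$ to a disk of radius $R+\sigma x$, and it reduces the margin by a factor of about $e^{-x^2}$.

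If $G$ consists of the frequencies between $N$ and $N^2$, the error in this approximation is a negative power of $N$. We can therefore take $x$ of order $\sqrt{\log N}$. The radius then grows by a multiple of $\sigma\sqrt{\log N}$, which is also the classical upper bound for $\E\sup_\D|G|$. When $F$ is unbounded, these gains add up to infinity.

\subsection{Discussion}

The proof in \cite{NP24} compares the partial sums of $F$ with a branching random walk. It steers walkers towards the points of a net, and covers a small disk around each point using a second moment argument and a Bloch-type lemma. The case $\beta=1$ needs a further induction over nets. Here the uniform estimate for $U_{f+G}$ replaces all of these steps. We use no result from \cite{NP24} or \cite{NNS14}.

Several ingredients are borrowed. Jensen's formula is the standard tool for the range problem \cite{Off72,Kah85,NNS14}. Doubly exponential blocks come from the classical test for continuity \cite{SZ54}, \cite[Chapter 7]{Kah85}, and the idea of advancing by a controlled distance in each such block is present in \cite[Section 6]{NP24}. Estimating the Fourier transform of an occupation measure in mean square is Berman's method \cite{Ber69}. The convexity step in \eqref{eq:large} is familiar from Esseen's bounds for concentration functions \cite{Ess68}. Our proof of Theorem \ref{thm:dense} shares two ideas with \cite[Section 2]{NP24}: unboundedness near every boundary point, and rotation of the high frequencies.

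The approach of \cite{NP24} gives some information that ours does not, notably a nontangential path with dense image. Also, we do not settle Kahane's question for arbitrary $a_n$. Our estimate is too weak for lacunary series, where the answer is positive by Murai's theorem \cite{Mur81}.

\subsection{Organization}

Section \ref{sec:density} proves Theorem \ref{thm:dense} and is independent of the rest. Section \ref{sec:prelim} recalls three standard facts. Section \ref{sec:spreading} shows that finitely many blocks cover a disk of explicit radius, and Section \ref{sec:coverage} deduces Theorem \ref{thm:coverage}.

\section{Density}\label{sec:density}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Let $S_k=\{re^{i\theta}:0\le r<1,\ |\theta|\le\pi/k\}$. The disk is covered by $k$ rotations of $S_k$, and $F(e^{i\theta}z)$ has the same law as $F(z)$. So $F$ is unbounded on $S_k$ with probability at least $1/k$. This is a tail event, and hence almost surely $F$ is unbounded on every $S_k$.

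Fix $w\in\C$ and $\epsilon\in(0,1)$. It suffices to show that the event $A=\{\inf_\D|F-w|<\epsilon\}$ has probability one. Write $F=P_n+T_n$, where $P_n$ is the $n$-th partial sum, and put
\[
  K_n=1+|w|+\max_{l\le n}|P_l(1)|.
\]
The series $\sum\zeta_na_n$ converges almost surely, so $K=\sup_nK_n$ is almost surely finite. Summation by parts gives $|P_n|\le\max_{l\le n}|P_l(1)|$ on $[0,1]$. By uniform continuity, $|w-P_n|\le K_n$ on $S_k$ for some random $k$.

The tail $T_n$ vanishes at $0$ and is unbounded on the connected set $S_k$. Hence there is $z\in S_k$ with $|T_n(z)|=|w-P_n(z)|\le K_n$. Choose $\lambda_0\in\T$ with $P_n(z)+\lambda_0T_n(z)=w$. Then
\[
  |P_n(z)+\lambda T_n(z)-w|\le K_n|\lambda-\lambda_0|<\epsilon
\]
for all $\lambda$ in an arc of $m$-measure $\epsilon/(\pi K_n)$. Given $\zeta_1,\dots,\zeta_n$, the function $P_n+\lambda T_n$ has the same law as $F$ for every $\lambda\in\T$. Averaging over $\lambda$, we get
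\[
  \Pr(A\mid\zeta_1,\dots,\zeta_n)\ge\frac{\epsilon}{\pi K_n}\ge\frac{\epsilon}{\pi K}>0 .
\]
By L\'evy's zero--one law, the left side tends to $\mathbf 1_A$ almost surely. Thus $\Pr(A)=1$.
\end{proof}

\section{Coverage preliminaries}\label{sec:prelim}

From now on the $\zeta_n$ are standard complex Gaussians, and $\zeta$ is one more such variable. We write $\gamma_\sigma$ for the law of $\sigma\zeta$, $\D(0,R)$ for the disk $\{|w|<R\}$, and $\xi\cdot x=\Re(\bar\xi x)$. The letter $C$ denotes absolute constants.

\subsection*{Jensen's formula}

Let $\A$ be the class of functions that are analytic near $\overline\D$ and vanish at $0$. For $f\in\A$ and $w\neq0$, Jensen's formula reads
\begin{equation}\label{eq:jensen}
  U_f(w)-\log|w|=\sum_{z\in\D:\,f(z)=w}\log\frac1{|z|}\ \ge\ 0,
\end{equation}
with roots counted by multiplicity. Apply this to $f(z)=-Rz$ and average over $R$. For a rotationally invariant random variable $X$ with $\E|X|<\infty$, we obtain
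\begin{equation}\label{eq:radial}
  \E\log|w+X|=\log|w|+\E\log^+\frac{|X|}{|w|}.
\end{equation}

\subsection*{Logarithmic potentials}

\begin{lemma}\label{lem:potential}
Let $\nu$ be the difference of two probability measures on $\C$, and let $\hat\nu(\xi)=\int e^{i\xi\cdot x}\dd\nu(x)$. For every $w$ such that $\log|x-w|$ is $|\nu|$-integrable,
\[
  \Big|\int\log|x-w|\dd\nu(x)\Big|\le\frac1{2\pi}\int_\C\frac{|\hat\nu(\xi)|}{|\xi|^2}\dd^2\xi .
\]
\end{lemma}

\begin{proof}
We use the identities
\[
  2\log|x|=\int_0^\infty\big(e^{-t}-e^{-t|x|^2}\big)\frac{\dd t}{t},
  \qquad
  e^{-t|x|^2}=\frac1{4\pi t}\int_\C e^{i\xi\cdot x-|\xi|^2/(4t)}\dd^2\xi .
\]
For fixed $x$ the first integrand has constant sign, so Fubini's theorem applies. The term $e^{-t}$ drops out because $\nu(\C)=0$. Therefore
\[
  2\Big|\int\log|x-w|\dd\nu(x)\Big|
  \le\int_\C|\hat\nu(\xi)|\int_0^\infty\frac{e^{-|\xi|^2/(4t)}}{4\pi t^2}\dd t\dd^2\xi ,
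\]
and the inner integral equals $1/(\pi|\xi|^2)$.
\end{proof}

\subsection*{Gaussian polynomials}

The next bound is the Gaussian form of an estimate of Salem and Zygmund \cite{SZ54}.

\begin{lemma}\label{lem:sup}
Let $N\ge2$, $G(z)=\sum_{n<N}\zeta_nb_nz^n$ and $\sigma^2=\sum|b_n|^2$. Then $\E\sup_\D|G|\le C\sigma\sqrt{\log N}$.
\end{lemma}

\begin{proof}
By Bernstein's inequality $\sup_\T|G'|\le N\sup_\T|G|$, the supremum of $|G|$ is at most twice its maximum over the $7N$-th roots of unity. Each of these values of $G$ is distributed as $\sigma\zeta$. Now use $\Pr(|\zeta|>t)=e^{-t^2}$ and a union bound.
\end{proof}

\section{Spreading}\label{sec:spreading}

In this section we prove the following estimate, which holds for every GAF.

\begin{proposition}\label{prop:cover}
Let $I_1,\dots,I_k$ be disjoint finite sets of positive integers, and let $x_1,\dots,x_k>0$. Put
\[
  \sigma_j^2=\sum_{n\in I_j}a_n^2,\qquad
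  \delta_j=\max_{n\in I_j}\frac{a_n}{\sigma_j},\qquad
  p_j=\Pr(\Re\zeta\ge x_j),
\]
where we assume that $\sigma_j>0$. Then $F(\D)\supset\D\big(0,\frac14\sum_j\sigma_jx_j\big)$ outside an event of probability at most
\[
  C\sum_{j=1}^k\frac{\delta_j^{1/6}}{p_1\cdots p_j}.
\]
\end{proposition}

\subsection{Adding a block}

The first lemma contains the only probabilistic estimate needed for the proposition. Its bound does not depend on $f$ or on $\sigma$.

\begin{lemma}\label{lem:average}
Fix $f\in\A$. Let $G(z)=\sum_{n\ge1}\zeta_nb_nz^n$ be a polynomial with $\sum b_n^2=\sigma^2>0$ and $0\le b_n\le\delta\sigma$. There is a random variable $\eta\ge0$ with $\E\eta\le C\delta^{1/6}$ such that
\[
  |U_{f+G}(w)-(U_f*\gamma_\sigma)(w)|\le\eta\qquad\text{for all }w\ne0 .
\]
\end{lemma}

\begin{proof}
Let $\mu_f$ be the image of $m$ under $f$, and let $\nu=\mu_{f+G}-\mu_f*\gamma_\sigma$. The function $\log|x-w|$ is integrable against both measures, and
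\[
  U_{f+G}(w)-(U_f*\gamma_\sigma)(w)=\int\log|x-w|\dd\nu(x).
\]
By Lemma \ref{lem:potential}, we may take $\eta=\frac1{2\pi}\int_\C|\hat\nu(\xi)|\,|\xi|^{-2}\dd^2\xi$. It remains to estimate $\E\eta$.

Put $s=\sigma^2|\xi|^2/2$ and $\rho(z)=\sigma^{-2}\sum b_n^2\Re z^n$. For $z,z'\in\T$, the variables $G(z)$ and $G(z)-G(z')$ are complex Gaussians with variances $\sigma^2$ and $2\sigma^2(1-\rho(z/z'))$. Hence
\[
  \E e^{i\xi\cdot G(z)}=e^{-s/2},\qquad
  \E e^{i\xi\cdot(G(z)-G(z'))}=e^{-s(1-\rho(z/z'))}.
\]
We have $\hat\nu(\xi)=\int_\T e^{i\xi\cdot f}\big(e^{i\xi\cdot G}-e^{-s/2}\big)\dd m$. Expanding the square and using $|e^{i\xi\cdot f}|=1$ gives
\[
  \E|\hat\nu(\xi)|^2\le V(s):=\int_\T\big|e^{-s(1-\rho)}-e^{-s}\big|\dd m .
\]

We bound $V$ in two ways. First, $t\mapsto e^{-st}$ is $s$-Lipschitz on $[0,\infty)$, so by Parseval's identity
\begin{equation}\label{eq:small}
  V(s)\le s\|\rho\|_{L^2(m)}\le s\,\sigma^{-2}\Big(\sum b_n^4\Big)^{1/2}\le s\delta .
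\end{equation}
Second, $1-\rho$ is a convex combination of the functions $1-\Re z^n$, $n\geq1$, and these all have the same distribution under $m$. By convexity of the exponential, and since $1-\cos\theta\ge2\theta^2/\pi^2$ on $[-\pi,\pi]$,
\begin{equation}\label{eq:large}
  V(s)\le e^{-s}+\frac1{2\pi}\int_{-\pi}^{\pi}e^{-s(1-\cos\theta)}\dd\theta\le Cs^{-1/2}.
\end{equation}
Now pass to polar coordinates. Using \eqref{eq:small} for $s\le\delta^{-2/3}$ and \eqref{eq:large} for $s>\delta^{-2/3}$, we find
\[
  \E\eta\le\frac12\int_0^\infty\sqrt{V(s)}\,\frac{\dd s}{s}\le C\delta^{1/6}.\qedhere
\]
\end{proof}

\subsection{Growth of the covered disk}

\begin{definition}
Let $R\ge0$ and $0<\epsilon\le1$. We say that $f\in\A$ \emph{covers radius $R$ with margin $\epsilon$} if
\begin{equation}\label{eq:margin}
  U_f(w)\ge\log|w|+\epsilon\log^+\frac{R}{|w|}\qquad\text{for all }w\ne0 .
\end{equation}
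\end{definition}

By \eqref{eq:jensen} and $f(0)=0$, this implies $f(\D)\supset\D(0,R)$. Also by \eqref{eq:jensen}, every $f\in\A$ covers radius $0$ with margin $1$. The next lemma is deterministic.

\begin{lemma}\label{lem:grow}
Let $f,g\in\A$ satisfy $U_g\ge U_f*\gamma_\sigma-\eta$ on $\C\setminus\{0\}$, where $\sigma>0$ and $\eta\ge0$. Let $x>0$ and $p=\Pr(\Re\zeta\ge x)$. If $f$ covers radius $R$ with margin $\epsilon$, then $g$ covers radius
\[
  R'=e^{-\eta/(\epsilon p)}(R+\sigma x)
\]
with margin $\epsilon p$.
\end{lemma}

\begin{proof}
Let $\lambda$ be uniform on $\T$ and independent of $\zeta$. By \eqref{eq:radial}, the hypothesis \eqref{eq:margin} can be written as
\[
  U_f(w)\ge(1-\epsilon)\log|w|+\epsilon\,\E\log|w+R\lambda| .
\]
Convolve with $\gamma_\sigma$, and apply \eqref{eq:radial} to $X=\sigma\zeta$ and to $X=\sigma\zeta+R\lambda$. This gives
\[
  (U_f*\gamma_\sigma)(w)\ge\log|w|+\epsilon\,\E\log^+\frac{|\sigma\zeta+R\lambda|}{|w|}.
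\]
The variable $|\sigma\zeta+R\lambda|$ has the same law as $|R+\sigma\zeta|$, so it is at least $R+\sigma x$ with probability at least $p$. Therefore
\[
  U_g(w)-\log|w|\ge\epsilon p\log\frac{R+\sigma x}{|w|}-\eta=\epsilon p\log\frac{R'}{|w|}.
\]
The left side is nonnegative by \eqref{eq:jensen}, so the last logarithm may be replaced by $\log^+$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
Fix $r<1$ such that $r^n\ge\frac12$ for all $n\in\bigcup_jI_j$, and define
\[
  G_j(z)=\sum_{n\in I_j}\zeta_na_nr^nz^n,\qquad
  f_j(z)=F(rz)-\sum_{j<l\le k}G_l(z).
\]
Thus $f_0,\dots,f_k\in\A$, $f_k(z)=F(rz)$, and $f_j=f_{j-1}+G_j$ with $G_j$ independent of $f_{j-1}$. The variance $\tau_j^2=\sum_{n\in I_j}a_n^2r^{2n}$ satisfies $\tau_j\ge\sigma_j/2$, so $a_nr^n\le2\delta_j\tau_j$ for $n\in I_j$. Lemma \ref{lem:average}, applied conditionally on $f_{j-1}$, gives random variables $\eta_j\geq0$ with
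\[
  U_{f_j}\ge U_{f_{j-1}}*\gamma_{\tau_j}-\eta_j
  \qquad\text{and}\qquad
  \E\eta_j\le C\delta_j^{1/6}.
\]

The function $f_0$ covers radius $R_0=0$ with margin $1$. By Lemma \ref{lem:grow} and induction, $f_j$ covers radius $R_j$ with margin $\epsilon_j=p_1\cdots p_j$, where
\[
  R_j=e^{-\eta_j/\epsilon_j}(R_{j-1}+\tau_jx_j).
\]
Hence, with $S=\sum_j\eta_j/\epsilon_j$,
\[
  F(\D)\supset f_k(\D)\supset\D(0,R_k)
  \qquad\text{and}\qquad
  R_k\ge\tfrac12e^{-S}\sum_j\sigma_jx_j .
\]
Finally, Markov's inequality gives $\Pr(S>\log2)\le C\sum_j\delta_j^{1/6}/\epsilon_j$.
\end{proof}

\section{Covering large disks}\label{sec:coverage}

\begin{proof}[Proof of Theorem \ref{thm:coverage}]
Implied constants in this proof may depend on $\alpha$ and on $\sup_nn^\alpha a_n$. For $j\ge0$, let
\[
  N_j=2^{2^j},\qquad I_j=\{n:N_j\le n<N_{j+1}\},\qquad \sigma_j^2=\sum_{n\in I_j}a_n^2 .
\]
Suppose first that $\sum_j2^{j/2}\sigma_j<\infty$. By Lemma \ref{lem:sup}, the sup norms of the blocks $\sum_{n\in I_j}\zeta_na_nz^n$ have summable expectations. Almost surely the series of blocks then converges uniformly, and $F$ extends continuously to $\overline\D$.

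Now suppose that $\sum_j2^{j/2}\sigma_j=\infty$, and let $J=\{j:\sigma_j\ge2^{-j}\}$. The indices outside $J$ contribute a finite amount, so
\begin{equation}\label{eq:diverge}
  \sum_{j\in J}2^{j/2}\sigma_j=\infty .
\end{equation}
For $j\in J$ we have $\delta_j=\max_{n\in I_j}a_n/\sigma_j\lesssim2^jN_j^{-\alpha}$.

Put $p_j=N_j^{-\alpha/24}$. For large $j$, define $x_j>0$ by $\Pr(\Re\zeta\ge x_j)=p_j$. The Gaussian tail asymptotics give $x_j\sim\sqrt{\log(1/p_j)}\gtrsim2^{j/2}$. Since $N_0N_1\cdots N_j\le N_j^2$, any product of the $p_i$ over distinct indices $i\le j$ is at least $N_j^{-\alpha/12}$.

Fix $R>0$ and a large $j_0$. By \eqref{eq:diverge}, there is $j_1$ such that the sum of $\frac14\sigma_jx_j$ over $j\in J\cap[j_0,j_1]$ exceeds $R$. Apply Proposition \ref{prop:cover} to these blocks, taken in increasing order. It gives
\[
  \Pr\big(F(\D)\not\supset\D(0,R)\big)
  \lesssim\sum_{j\ge j_0}\big(2^jN_j^{-\alpha}\big)^{1/6}N_j^{\alpha/12}
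  =\sum_{j\ge j_0}2^{j/6}N_j^{-\alpha/12}.
\]
The right side tends to $0$ as $j_0\to\infty$, so $F(\D)\supset\D(0,R)$ almost surely. Taking $R=1,2,\dots$ shows that $F(\D)=\C$ almost surely.
\end{proof}

\end{document}
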